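\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\begin{document}

\title[Distinction, duality, and derivatives]
{Distinguished representations, Zelevinsky duality, and highest derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $GL_n(F)$-distinction of an arbitrary irreducible representation
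of $GL_n(E)$ is preserved by the Zelevinsky involution, up to an explicit twist,
and is inherited by the shifted highest derivative. As an application we
determine the distinguished members of every $L$-packet of $SL_n(E)$, with their
multiplicities, in terms of distinction for $GL_n(E)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of non-archimedean local fields of
characteristic zero, and let $\omega$ be the corresponding quadratic character
of $F^\times$. A smooth representation of $G_n=GL_n(E)$ is \emph{distinguished}
if it carries a non-zero linear form invariant under $H_n=GL_n(F)$. It is
\emph{$\omega$-distinguished} if it carries one which transforms by
$\omega\circ\det$. Following Jacquet, one hopes to describe such representations
through functoriality. Anandavardhanan and Rajan \cite{ar} studied this hope in
the following form, which goes back to Flicker and Rallis \cite{flicker}.

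\begin{conjecture}
The distinguished irreducible representations of $G_n$ form the image of base
change from the quasi-split unitary group $U(n)$, where the stable map is used
for odd $n$ and the unstable map for even $n$.
\end{conjecture}

For generic representations this is now known, by work of Kable \cite{kable},
Matringe \cite{matgen} and Mok \cite{mok}. For non-generic representations it is
false \cite{gmm}. Distinction has been determined for unitary representations by
Matringe \cite{matunit}, for ladder representations by Gurevich \cite{gurevich},
and for products of unlinked ladders by Gurevich, Ma and Mitra \cite{gmm}. These
results depend on positivity of exponents or on an explicit presentation of the
representation, and neither is available in general. In this paper we prove two
laws which govern distinction on the whole admissible dual.

The first concerns the Zelevinsky involution $\pi\mapsto\pi^t$. It is shown in
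\cite[Theorem 3]{ar} that the Steinberg representation, which is the Zelevinsky
dual of the trivial representation, is distinguished for odd $n$ and
$\omega$-distinguished for even $n$. We show that this is an instance of a
general symmetry.

Write $\pi^*=\bar\pi^\vee$, where the bar is Galois conjugation. A \emph{line}
is a set $\{\nu^k\rho\mid k\in\Z\}$, with $\rho$ supercuspidal and
$\nu=|\det|_E$. An irreducible $\pi$ is a product $\prod_L\pi_L$ of irreducible
representations supported on distinct lines. If $L^*=L$, then $L=\{\nu^i\rho\}$
for some $\rho\simeq\rho^*$, where $i$ runs over $\Z$ or over $\frac12+\Z$. We
call $L$ \emph{integral} or \emph{half-integral} accordingly. Fix a character
$\chi$ of $E^\times$ extending $\omega$, and put
\[
\pi^\dagger=\prod_{L\text{ half-integral}}\chi\,\pi_L^t\ \times
\prod_{\text{all other }L}\pi_L^t .
\]

\begin{theorem}\label{duality}
An irreducible representation $\pi$ of $GL_n(E)$ is distinguished if and only if
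$\pi^\dagger$ is distinguished.
\end{theorem}

Such a symmetry is not shared by periods in general: the trivial representation
of $GL_{2n}$ has a symplectic period, and the Steinberg representation has none.
The effect of the involution on the images of the base change maps was examined
in \cite[\S5.2]{gmm}.

The second law concerns the derivatives of Bernstein and Zelevinsky. Let
$\pi^{(h)}$ be the highest non-zero derivative of an irreducible $\pi$, and put
$\pi^\flat=\nu^{1/2}\pi^{(h)}$.

\begin{theorem}\label{derivative}
If $\pi$ is an irreducible distinguished representation of $GL_n(E)$, then
$\pi^\flat$ is distinguished. More precisely, the invariant form does not vanish
on the bottom piece $(\Phi^+)^{h-1}\Psi^+(\pi^{(h)})$ of the
Bernstein--Zelevinsky filtration of $\pi$.
\end{theorem}

For unitary $\pi$ this is due to Matringe \cite{matunit}. In that case the other
layers of the filtration are excluded by their central characters, which is no
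longer so for general $\pi$.

For a multisegment $\fm$, let $\fm^\flat$ be obtained by replacing each segment
$[a,b]_\rho$ by $[a+\frac12,b-\frac12]_\rho$ and discarding empty segments. Let
$L(\fm)$ be the Langlands quotient. The two theorems together show that the
alternation of sign found in \cite{ar} for Steinberg representations always
takes place.

\begin{corollary}\label{shrink}
If $L(\fm)$ is distinguished, then $L(\fm^\flat)$ is $\omega$-distinguished.
\end{corollary}

We turn to $SL_n$. Let $h_1,\dots,h_s$ be the orders of the highest derivatives
of $\pi,\pi^\flat,\pi^{\flat\flat},\dots$, and let $N$ be the upper
unitriangular subgroup. A character of $N(E)$ is \emph{of type $\pi$} if the
simple root subgroups on which it is non-trivial are exactly those of the Levi
subgroup $G_{h_s}\times\dots\times G_{h_1}$. Let $X_\pi$ be the set of
characters $\alpha$ of $F^\times$ with $\Hom_{H_n}(\pi,\alpha\circ\det)\neq0$.
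Let $Z_\pi$ be the group of characters $\mu$ of $E^\times$ with
$\mu\pi\simeq\pi$, and $Y_\pi$ the subgroup of those trivial on $F^\times$.

\begin{theorem}\label{sl}
Let $\pi$ be an irreducible representation of $GL_n(E)$, and $\sigma$ an
irreducible constituent of its restriction to $SL_n(E)$. If
$\Hom_{N(E)}(\sigma,\theta)\neq0$ for some character $\theta$ of type $\pi$
which is trivial on $N(F)$, then
\[
\dim\Hom_{SL_n(F)}(\sigma,\C)=|X_\pi|\,|Y_\pi|/|Z_\pi| .
\]
Otherwise $\Hom_{SL_n(F)}(\sigma,\C)=0$.
\end{theorem}

This problem was solved for generic $\pi$ by Anandavardhanan and Prasad
\cite{ap}, and for unitary $\pi$ by Anandavardhanan and Matringe \cite{am}. We do
not obtain a list of all the distinguished representations of $G_n$, so the set
$X_\pi$ remains an input.

For Theorem \ref{duality} we treat all representations with a given
supercuspidal support at once. The $H_n$-coinvariants of a projective generator
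form a module over an affine Hecke algebra. The key fact is that a completion of
this module is rigid: it is determined by its filtration by orbits and by a
single sign (Proposition \ref{rigid}). The effect of duality on these data is
easy to follow. For Theorem \ref{derivative} we prove a Leibniz rule for
invariant forms (Proposition \ref{leibniz}), and use intertwining operators to
reduce to unitary representations and to products of two segments.

\section{Invariant forms on induced representations}

\subsection{Known results}
Induction and Jacquet functors are normalised. We write $T(X)$ for the
$H_n$-coinvariants of a representation $X$ of $G_n$. Thus $T$ is right exact,
and $X$ is distinguished if and only if $T(X)\ne0$.

\begin{proposition}\label{known}
Let $\pi$ be irreducible, and let $\rho\simeq\rho^*$ be supercuspidal.
\begin{enumerate}
\item We have $\dim T(\pi)\le1$. If $T(\pi)\neq0$, then $\pi\simeq\pi^*$
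\cite{flicker}.
\item Exactly one of $\rho$ and $\chi\rho$ is distinguished \cite{kable,akt}.
\item The irreducible quotient of $\nu^{1/2}\rho\times\nu^{-1/2}\rho$ is
distinguished if and only if $\rho$ is \cite{matunit}.
\item The representation $\pi\times\pi^*$ is distinguished \cite{bd},
\cite[Proposition 2.3]{gurevich}.
\end{enumerate}
\end{proposition}

\subsection{Orbits}\label{orbits}
Let $X=X_1\times\dots\times X_t$ be induced from the standard parabolic subgroup
$Q$ of type $(n_1,\dots,n_t)$. For a locally closed $H_n$-stable subset $\Omega$
of $Q\backslash G_n$, let $X(\Omega)$ be the space of compactly supported
sections over $\Omega$.

The $H_n$-orbits $O$ are indexed by the symmetric matrices $(n_{ab})$ of
non-negative integers with row sums $n_a$. Let $r_O$ be the Jacquet functor to
$\prod G_{n_{ab}}$, the factors being in lexicographic order, and let $L_O$ be
the subgroup defined by $g_{ba}=\bar g_{ab}$. Then
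\begin{equation}\label{geom}
T(X(O))\simeq r_O(X_1\otimes\dots\otimes X_t)_{L_O};
\end{equation}
see \cite{jlr}, \cite[\S3]{matgen} or \cite[\S2.1]{gurevich}. The same holds for
higher homology, by Shapiro's lemma and the exactness of coinvariants under
unipotent groups.

If $\ell_a$ is an invariant form on $X_a$, integrating
$\ell_1\otimes\dots\otimes\ell_t$ over the closed orbit gives an invariant form
on $X$. We denote it by $\ell_1\boxtimes\dots\boxtimes\ell_t$.

\begin{proposition}\label{lines}
An irreducible $\pi$ is distinguished if and only if $\pi\simeq\pi^*$ and
$\pi_L$ is distinguished whenever $L=L^*$.
\end{proposition}

\begin{proof}
We may assume that $\pi\simeq\pi^*$. Then
$\pi=(\sigma\times\sigma^*)\times\prod_{L=L^*}\pi_L$ with $\sigma$ irreducible.
These factors have disjoint $*$-stable supports, so (\ref{geom}) vanishes except
for the closed orbit. Hence
$T(\pi)=T(\sigma\times\sigma^*)\otimes\bigotimes T(\pi_L)$, and the first factor
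is non-zero.
\end{proof}

An involution $w\in S_t$ with $n_{w(a)}=n_a$ defines an orbit $O_w$, given by
$n_{a,w(a)}=n_a$. We count the identity as an involution. Let $U_w$ be the union
of the orbits whose closure contains $O_w$; it is open.

Let $s_k=(k,k+1)$, and suppose that $w(k)<w(k+1)$. Put $w^+=ws_k$ if $w$ fixes
both $k$ and $k+1$, in which case we assume $n_k=n_{k+1}$. Otherwise put
$w^+=s_kws_k$. Let $X'$ be the product obtained from $X$ by interchanging $X_k$
and $X_{k+1}$.

An intertwining operator $R_0:X_{k+1}\times X_k\to X_k\times X_{k+1}$ induces
$R:X'\to X$. By Frobenius reciprocity it also gives a map from a Jacquet module
of $X_{k+1}\times X_k$ to $X_k\otimes X_{k+1}$. The open Bruhat cell contributes
a submodule $X_k\otimes X_{k+1}$ to this Jacquet module. Restricting to it, we
get an endomorphism of $X_k\otimes X_{k+1}$, which we call the \emph{symbol} of
$R_0$. The following is an algebraic form of the reduction step used for
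intertwining periods in \cite{jlr,lr}.

\begin{proposition}\label{step}
Let $\widetilde Q\supset Q$ be obtained by merging the blocks $k$ and $k+1$, and
put $Y=\widetilde QO_w$.
\begin{enumerate}
\item The set $U_w$ is $\widetilde Q$-stable, and $Y$ is closed in it. If $Y$ is
open, then $U_w=Y$.
\item Suppose that $w$ does not fix both $k$ and $k+1$. Then $R$ maps
$X'(U_{w^+})$ to $X(U_w)$, and $X'(U_{w^+}\setminus O_{w^+})$ to
$X(U_w\setminus Y)$. Under {\rm(\ref{geom})}, the resulting map
$T(X'(O_{w^+}))\to T(X(O_w))$ is induced by the symbol of $R_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbits in $Y$ correspond to the orbits of a stabiliser on the Grassmannian
$Q\backslash\widetilde Q$. If $w$ fixes $k$ and $k+1$, this stabiliser acts
through $H_{n_k+n_{k+1}}$. Otherwise it acts through a subgroup of the parabolic
of type $(n_k,n_{k+1})$ which contains the unipotent radical. In both cases
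$O_w$ lies in the closure of every orbit in $Y$, and $w^+$ labels the open
orbit over the same point of $\widetilde Q\backslash G_n/H_n$.

If $O$ is any orbit, then $\widetilde Q\overline O$ is closed. So if the closure
of $\widetilde QO$ contains $Y$, then $\overline O$ meets $Y$ and therefore
contains $O_w$. Thus $U_w$ is the union of the sets $\widetilde QO$ whose closure
contains $Y$. This proves (1).

The operator $R$ acts fibrewise over $\widetilde Q\backslash G_n$, which gives
the assertions about supports. Apply (\ref{geom}) to $\widetilde Q$. It expresses
$T(X'(Y))$ and $T(X(Y))$ through the Jacquet modules of type $(n_k,n_{k+1})$ of
$X_{k+1}\times X_k$ and of $X_k\times X_{k+1}$. The map
$T(X'(O_{w^+}))\to T(X'(Y))$ comes from the inclusion of the open cell. The map
$T(X(Y))\to T(X(O_w))$ comes from evaluation at the identity. Composing these
with $R_0$ gives the symbol.
\end{proof}

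\subsection{Derivatives}
We use the functors $\Phi^\pm,\Psi^\pm$ of \cite{bz}, defined with a non-trivial
character of $E$ trivial on $F$. Let $P_n\subset G_n$ be the mirabolic subgroup.
It fixes the last coordinate on $E^n$, and its unipotent radical is identified
with the kernel $V=E^{n-1}$ of that coordinate.

A representation $\tau$ of $P_n$ is the space of compactly supported sections
$\xi\mapsto\hat v(\xi)$ of an equivariant sheaf on the dual of $V$. Up to
normalising twists, the stalk is $\Psi^-\tau$ at $0$ and $\Phi^-\tau$ elsewhere.
By \cite[Proposition 1]{kable}, a $P_n(F)$-invariant form $\ell$ on $\tau$
determines a unique $P_{n-1}(F)$-invariant form $\partial\ell$ on $\Phi^-\tau$
such that
\begin{equation}\label{partial}
\ell(v)=\int_{\xi\in F^{n-1}\setminus0}\partial\ell(\hat v(\xi))\,d\xi
\qquad\text{whenever }\hat v(0)=0 .
\end{equation}
Here the stalks at rational points are identified by means of $H_{n-1}$.

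Suppose that the highest derivative of $\tau$ has order $h$. Then
$(\Phi^-)^{h-1}\tau=\Psi^+\tau^{(h)}$, and
\[
\ell^\flat=\partial^{h-1}\ell
\]
is an $H_{n-h}$-invariant form on $\tau^\flat=\nu^{1/2}\tau^{(h)}$. It is
non-zero exactly when $\ell$ is non-zero on the bottom piece of $\tau$. For fixed
$h$ the construction is functorial. The Bernstein--Zelevinsky filtration shows:
\begin{equation}\label{layers}
\begin{gathered}
\text{if $\ell\ne0$ and no $\nu^{1/2}\tau^{(k)}$ with $0<k<h$ is distinguished,}\\
\text{then $\ell^\flat\neq0$.}
\end{gathered}
\end{equation}
All this applies to representations of $G_n$ by restriction, and we have
$(X_1\times X_2)^\flat\simeq X_1^\flat\times X_2^\flat$.

\begin{proposition}\label{leibniz}
Let $\ell_1,\ell_2$ be invariant forms on representations $X_1,X_2$ of finite
length. Then $(\ell_1\boxtimes\ell_2)^\flat=c\,\ell_1^\flat\boxtimes\ell_2^\flat$
for some $c\neq0$.
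\end{proposition}

\begin{proof}
The group $P_n$ has two orbits on the subspaces $W\subset E^n$ of a given
dimension. They give the two mixed products of \cite[4.12, 4.13]{bz}: the product
$\tau\times X$ consists of sections over the open orbit $W\not\subset V$, and
$X\times\tau$ of sections over the closed orbit $W\subset V$. Here $\tau$ is a
representation of a mirabolic subgroup and $X$ of a general linear group.

We write $\boxtimes$ also for integration over the $F$-rational $W$ in either
orbit. In the second case the form on $X$ has to be invariant for $\nu^{1/2}X$.
We compute $\partial$ in three cases, ignoring positive constants.

(i) The stalk of $X\times\tau$ at $\xi\ne0$ consists of the sections over
$W\subset\ker\xi$, and is $X\times\Phi^-\tau$. Insert (\ref{partial}) for $\tau$,
and exchange the integrals over $W$ and $\xi$. This gives
$\partial(\ell_X\boxtimes\ell_\tau)=\ell_X\boxtimes\partial\ell_\tau$.

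For $\tau\times X$, put $W'=W\cap V$. The $W$ with given $W'$ form a principal
homogeneous space under $V/W'$. The stalk at $\xi$ consists of sections, over the
variety of all $W'$, with values in $\tau_{\xi|W'}\otimes X$, and the map to the
stalk is the Fourier transform along $V/W'$.

(ii) Let $\tau=\Psi^+\sigma$. Only the $W'$ with $\xi|W'=0$ contribute, and
$\Phi^-(\tau\times X)=\sigma\times X|_P$. By Fourier inversion, the integral of a
section over $(V/W')(F)$ is the integral of its transform over the rational
$\xi$ vanishing on $W'$. Exchanging the integrals over $W'$ and $\xi$, we get
$\partial(\ell_\tau\boxtimes\ell_X)=\ell_\tau\boxtimes\ell_X$, where the right
side is a form of the kind considered in (i).

(iii) Let $\tau=\Phi^+\sigma$. Only the $W'$ with $\xi|W'\neq0$ contribute, and
$\Phi^-(\tau\times X)=\sigma\times X$. By (\ref{partial}), $\ell_\tau$ is an
integral over the rational forms $\eta\ne0$ on $W'$. For each $\eta$, Fourier
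inversion turns the integral over $(V/W')(F)$ into one over the rational $\xi$
extending $\eta$. Hence
$\partial(\ell_\tau\boxtimes\ell_X)=\partial\ell_\tau\boxtimes\ell_X$.

All the integrands above have compact support. Now let $h_a$ be the order of the
highest derivative of $X_a$. The $P_n$-submodule
\[
\bigl((\Phi^+)^{h_1-1}\Psi^+X_1^{(h_1)}\bigr)\times X_2\subset X_1\times X_2
\]
has the same highest derivative as $X_1\times X_2$. Restrict
$\ell_1\boxtimes\ell_2$ to it. Then apply (iii) $h_1-1$ times, (ii) once, and (i)
$h_2-1$ times.
\end{proof}

\section{Proof of Theorem \ref{duality}}

The Zelevinsky involution commutes with $*$, and $\chi^*=\chi$. By Proposition
\ref{lines} we may therefore assume that the support of $\pi$ is
$\{\nu^i\rho\mid i\in\beta\}$. Here $\rho\simeq\rho^*$ is a supercuspidal
representation of $G_d$, and $\beta=-\beta$ is a multiset contained in $\Z$ or in
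$\frac12+\Z$. In this section $n$ is the cardinality of $\beta$. A \emph{word} is
an ordering $i=(i_1,\dots,i_n)$ of $\beta$.

\subsection{The Hecke algebra}
Let $G_d^0=\ker\nu$, and let $\Sigma$ be compactly induced from an irreducible
constituent of $\rho|_{G_d^0}$. Then $\End(\Sigma)=\C[y^{\pm1}]$ and
$\Sigma/(y-q^s)\simeq\nu^s\rho$, where $q$ is a suitable positive power of the
residue cardinality of $E$.

The product $\Sigma_n$ of $n$ copies of $\Sigma$ is a projective generator of its
Bernstein block, and $\End(\Sigma_n)$ is an affine Hecke algebra
\cite{heiermann}. It is the subalgebra of $\C(y_1,\dots,y_n)\rtimes S_n$
generated by the $y_k^{\pm1}$ and the elements
\[
t_k=\frac{qy_k-y_{k+1}}{y_k-y_{k+1}}(s_k-1).
\]
Each $t_k$ is induced from $t_1\in\End(\Sigma_2)$, and $1,t_1$ is a basis of
$\End(\Sigma_2)$ over $\C[y_1^{\pm1},y_2^{\pm1}]$.

The Jacquet module of $\Sigma_2$ is an extension of two copies of the projective
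module $\Sigma\otimes\Sigma$, so it splits. The symbol map is therefore
surjective. It kills $1$, so the symbol of $t_1$ is invertible.

Let $\cR$ be the completion of $\End(\Sigma_n)$ at the character of its centre
given by $\beta$. It contains an idempotent $e(i)$ for each word, and the ring
$\cO=\C[[x_1,\dots,x_n]]$, where $y_ke(i)=q^{i_k+x_k}e(i)$. Put
$\alpha_k=x_k-x_{k+1}$, and define $\phi_k$ by
\[
e(i)\phi_k=\begin{cases}
e(i)\,\alpha_k^{-1}(s_k-1)&\text{if }i_{k+1}=i_k,\\
e(i)\,\alpha_ks_k&\text{if }i_{k+1}=i_k+1,\\
e(i)\,s_k&\text{otherwise.}
\end{cases}
\]
Then $\phi_k=at_k+b$ with $a,b\in\bigoplus\cO e(i)$ and $a$ a unit. So $\cR$ is
generated by $\cO$, the $e(i)$ and the $\phi_k$. This is the passage to the
quiver Hecke algebra of \cite{bk,rouquier}. We have
\begin{align}
(\phi_k\alpha_k+\alpha_k\phi_k)e(i)&=-2e(i)&&\text{if }i_k=i_{k+1},\label{nil}\\
\phi_k^2e(i)&=\pm\alpha_ke(i)&&\text{if }|i_k-i_{k+1}|=1,\label{sq1}\\
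\phi_k^2e(i)&=e(i)&&\text{if }|i_k-i_{k+1}|>1.\label{sq2}
\end{align}

The space $V(\pi)=\Hom(\Sigma_n,\pi)$ is a simple right $\cR$-module. By second
adjointness, $\dim V(\pi)e(i)$ is the multiplicity of
$\nu^{i_n}\rho\otimes\dots\otimes\nu^{i_1}\rho$ in the Jacquet module of $\pi$.
These numbers determine $\pi$ \cite[6.9]{zel}. Passing to $\pi^t$ reverses the
words \cite[Th\'eor\`eme 1.7]{aubert}, and passing to $\pi^*$ reverses and
negates them.

Apply the substitution $e(i)\mapsto e(-i)$, $x_k\mapsto-x_k$, $s_k\mapsto s_k$,
and then conjugate by
\[
\sum_ie(i)\prod_{a<b,\ i_b=i_a+1}(x_a-x_b).
\]
The composite sends $e(i)\phi_k$ to $\pm e(-i)\phi_k$, so it is an automorphism
$\iota$ of $\cR$. It is a version of the Iwahori--Matsumoto involution. Twisting
a module by $\iota$ negates its words.

\subsection{The module of coinvariants}
Let $M_\rho$ be the completion of the left $\End(\Sigma_n)$-module
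$T(\Sigma_n)$. Since $T$ is right exact,
\begin{equation}\label{tensor}
T(\pi)\simeq V(\pi)\otimes_\cR M_\rho .
\end{equation}

Order the involutions in $S_n$ by putting $v\ge w$ if $O_v\subset U_w$. The
largest one is the longest element $w_0$. For fixed $k$, the pairs $\{w,w^+\}$
with $w(k)<w(k+1)$ partition the involutions. We call them \emph{$k$-pairs}. A
$k$-pair is \emph{real} if $w$ fixes $k$ and $k+1$, and \emph{complex} otherwise.
By Proposition \ref{step}(1), the sets $\{v\ge w\}$ and
$\{v\ge w\}\setminus\{w,w^+\}$ are upward closed unions of $k$-pairs. The second
is empty if $w^+=w_0$.

Let $\fp_w\subset\cO$ be the prime ideal generated by all the $x_k+x_{w(k)}$. Fix
a sign $\varepsilon$. We call $(i,w)$ \emph{admissible} if $i_{w(k)}=-i_k$ for
all $k$ and if, in case $\varepsilon=-1$, $w$ has no fixed point.

A \emph{period module of sign $\varepsilon$} is an $\cR$-module $M$ with a family
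of $\bigoplus\cO e(i)$-submodules $M(S)$, indexed by the upward closed sets $S$
of involutions. We require that $S\mapsto M(S)$ take the empty set to $0$, the
full set to $M$, unions to sums and intersections to intersections. Each $w$ then
defines a subquotient $M_w$, and each $k$-pair defines a subquotient $K$ with an
exact sequence
\[
0\to M_{w^+}\to K\to M_w\to0 .
\]
We require further:
\begin{enumerate}
\item[(a)] $e(i)M_w\simeq\cO/\fp_w$ if $(i,w)$ is admissible, and $e(i)M_w=0$
otherwise.
\item[(b)] $M(S)$ is stable under $\phi_k$ if $S$ is a union of $k$-pairs. For a
complex $k$-pair, $\phi_k$ induces a surjection $M_{w^+}\to M_w$.
\item[(c)] For a real $k$-pair, and $(i_k,i_{k+1})=(\varepsilon/2,-\varepsilon/2)$,
the map $\phi_k:e(i)K\to e(s_ki)K$ is bijective.
\end{enumerate}

\begin{proposition}\label{isperiod}
$M_\rho$ is a period module. Its sign is $+1$ if $\rho$ is distinguished, and
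$-1$ otherwise.
\end{proposition}

\begin{proof}
By cuspidality, the orbits other than the $O_w$ have no homology. The $O_w$ have
no higher homology, because $\Sigma^{\otimes n}$ is projective and remains so on
restriction to a closed subgroup. Hence $T$ is exact on the sequences attached to
open $H$-stable subsets. The completions $M(S)$ of
$T(\Sigma_n(\bigcup_{w\in S}U_w))$ thus form a family of the required kind.

By (\ref{geom}), $M_w$ is a completed tensor product over the cycles of $w$. A
fixed point contributes $T(\Sigma)$. The centre of $H_d$ acts trivially on this
space, so $y$ acts semisimply, and the completion at $i_k$ is $T(\nu^{i_k}\rho)$.

A transposition $(k,l)$ contributes the coinvariants of $\Sigma\otimes\Sigma$
under $\{(g,\bar g)\}$. Modulo $(x_k^N,x_l^N)$, their dual is
$\Hom(\Sigma/x_k^N,(\Sigma/x_l^N)^*)$. Now $(\Sigma/x_l^N)^*$ is the
indecomposable self-extension of $\nu^{-i_l}\rho$ of length $N$, and $*$ inverts
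$y$. So the contribution is $\C[[x_k,x_l]]/(x_k+x_l)$ if $i_k=-i_l$, and zero
otherwise. This proves (a).

Property (b) follows from Proposition \ref{step}, since $t_1$ has invertible
symbol.

For (c), formula (\ref{geom}) for $\widetilde Q$ reduces us to $n=2$ and
$\beta=\{\frac12,-\frac12\}$. Both summands $e(i)M_\rho$ are free of rank one over
$\C[[\alpha_1]]$. By (\ref{sq1}), $\phi_1$ is bijective in exactly one of the two
directions. Let $\pi$ be the irreducible quotient of
$\nu^{1/2}\rho\times\nu^{-1/2}\rho$. Then $V(\pi)$ is one dimensional, with word
$(\frac12,-\frac12)$. By (\ref{tensor}), $\pi$ is distinguished if and only if
$\phi_1:e(-\frac12,\frac12)M_\rho\to e(\frac12,-\frac12)M_\rho$ is not surjective.
Now use Proposition \ref{known}(3).
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
Two period modules of the same sign are isomorphic as $\cR$-modules.
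\end{proposition}

\begin{proof}
Let $M$ be a period module.

\emph{Step 1: real pairs.} Let $K$ belong to a real $k$-pair. It is a module over
the algebra $\cR_k$ generated by $\cO$, the $e(i)$ and $\phi_k$. The quotient
$M_w$ is killed by $\alpha_k$, and involves only words with $i_k=i_{k+1}=0$. By
(\ref{nil}), no non-zero $\cR_k$-module has these two properties. Hence
$M_{w^+}$ generates $K$ over $\cR_k$.

The $\alpha_k$-power torsion in $K$ is an $\cR_k$-submodule, because $\alpha_k^2$
is central. It meets $M_{w^+}$ trivially, so it embeds in $M_w$, and it vanishes
for the same reason. Thus multiplication by $\alpha_k$ embeds $K$ in $M_{w^+}$.

Suppose that $(i,w^+)$ is admissible and $i_k=0$. Then $s_k=1+\alpha_k\phi_k$
preserves $e(i)M_{w^+}$. The reduction of this module modulo $\alpha_k$ is free
of rank one over the domain $\cO/\fp_w$, and $s_k$ acts on it by $\pm1$. The sign
is $+1$ if and only if $\phi_k$ preserves $e(i)M_{w^+}$, that is, if and only if
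$e(i)M_w=0$. Hence
\begin{equation}\label{sign}
s_k\text{ acts by }-\varepsilon\text{ on }e(i)M_{w^+}/\alpha_k .
\end{equation}

\emph{Step 2: the submodule $M_{w_0}$ generates $M$.} If $w\ne w_0$, then
$w(k)<w(k+1)$ for some $k$. By (b) or by Step 1, $M(\{v\ge w\})$ is contained in
$\cR M(\{v>w\})$. Now use descending induction on $w$.

\emph{Step 3: $D=\prod_{a<b}(x_a-x_b)$ acts injectively on $M$.} The associated
primes of $M$ over $\cO$ are among the $\fp_w$, and $D\in\fp_w$ only if $w$ has
two fixed points. Suppose that $\fp_w$ is associated and that $w$ fixes $k<l$,
with $l-k$ as small as possible.

If $l>k+1$, then $w$ does not fix $k+1$, so $\alpha_k\notin\fp_w$. As $s_k$ acts
on $M[\alpha_k^{-1}]$, the prime $\fp_{s_kws_k}$ is also associated, contrary to
minimality. So $l=k+1$, and $w$ is the smaller member of a real $k$-pair. But $M$
is filtered by the modules $K$ of the $k$-pairs, and by Step 1 such a prime is
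associated to none of them.

\emph{Step 4: a cocycle.} The ideals $\fp_w$ become pairwise comaximal when $D$
is inverted. Indeed $\fp_w+\fp_v$ contains every $x_{w(k)}-x_{v(k)}$. Hence
\[
M[D^{-1}]=\bigoplus_wM_w[D^{-1}],
\]
where $w$ runs over the conjugates of $w_0$. The group $S_n\subset\cR[D^{-1}]$
permutes the summands transitively. So $M[D^{-1}]$ is induced from
$M_{w_0}[D^{-1}]$, with its action of the centraliser $\cW$ of $w_0$.

Let $\cS$ be the set of words $i$ with $(i,w_0)$ admissible. If $\cS$ is empty,
then $M=0$ by Step 2. Otherwise put $A=\cO/\fp_{w_0}$, and choose a generator
$m_i$ of $e(i)M_{w_0}\simeq A$ for each $i\in\cS$. Then
\[
u\,m_i=c(u,i)\,m_{ui}\qquad(u\in\cW),
\]
with $c(u,i)\in A[D^{-1}]^\times$. By Steps 2 and 3, $M$ is the $\cR$-submodule
of $M[D^{-1}]$ generated by the $m_i$. It is therefore determined by the cocycle
$c$.

Let $r=\lfloor n/2\rfloor$. The group $\cW$ is a Weyl group of type $B_r$. Its
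simple reflections are $s_ks_{n-k}$ for $k<r$, and the transposition $(r,n+1-r)$.
Let $c'$ be the cocycle of a second period module of the same sign.

\begin{claim}
If $u$ is a simple reflection, then $c'(u,i)/c(u,i)\in A^\times$. If moreover
$ui=i$, this unit has constant term $1$.
\end{claim}

\noindent\emph{Proof of Claim.}
Let $u=s_ks_{n-k}$, and put $w=s_kw_0s_k=s_{n-k}w_0s_{n-k}$. Then $\{w,w_0\}$ is
both a complex $k$-pair and a complex $(n-k)$-pair. By (b), $\phi_km_i$ and
$\phi_{n-k}m_{ui}$ both generate $e(s_ki)M_w$. Hence
\[
\phi_km_i-a\,\phi_{n-k}m_{ui}\in M_{w_0}\qquad\text{for some }a\in\cO^\times .
\]
The component in $M_w[D^{-1}]$ reads $f\,s_km_i=a\,f'\,s_{n-k}m_{ui}$. Here $f$
and $f'$ are the coefficients in the definition of $\phi_k$ and $\phi_{n-k}$, and
do not depend on $M$. This proves the first assertion. If $ui=i$, the component
in $M_{w_0}[D^{-1}]$ is $(a-1)\alpha_k^{-1}m_i$, because
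$\alpha_k\equiv\alpha_{n-k}$ modulo $\fp_{w_0}$. It lies in $Am_i$, so $a$ has
constant term $1$.

Let $n=2r$ and $u=s_r$. Then $\{w_0s_r,w_0\}$ is a real $r$-pair. If $i_r=0$, we
apply (\ref{sign}). If $i_r\ne0$, then $\phi_rm_i=a\,m_{ui}$ with $a\in A$. By
(\ref{sq1}), (\ref{sq2}) and (c), $a$ is $\alpha_r$ times a unit if
$i_r=-\varepsilon/2$, and is a unit otherwise.

Let $n=2r+1$ and $u=s_{r+1}s_rs_{r+1}$. Put $v=s_{r+1}w_0s_{r+1}$. Then
$\{v,w_0\}$ is a complex $(r+1)$-pair, and $\{vs_r,v\}$ is a real $r$-pair. By
(b), the images $\tilde m_i$ of the $\phi_{r+1}m_i$ generate $M_v$. In
$M_v[D^{-1}]$, the element $\tilde m_i$ is $s_{r+1}m_i$ times a function
independent of $M$. So it suffices to prove the assertions for the ratio of
$s_r\tilde m_i$ to $\tilde m_{ui}$. This is done as in the preceding paragraph,
with $v$ in place of $w_0$. The claim is proved.

\smallskip
By the claim, $c'/c$ is a cocycle of $\cW$ with values in
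\[
(A^\times)^\cS=(\C^\times)^\cS\times(1+\mathfrak n)^\cS,
\]
where $\mathfrak n$ is the maximal ideal of $A$. The second factor is uniquely
divisible, so its first cohomology vanishes. The group $\cW$ is transitive on
$\cS$. By Shapiro's lemma, the class in the first factor is therefore a character
of the stabiliser of the weakly decreasing word. This stabiliser is generated by
simple reflections, so the character is trivial by the claim. Thus $c'/c$ is a
coboundary. After multiplying the $m_i$ by units we have $c=c'$.
\end{proof}

\subsection{Conclusion of the proof}
Twisting a period module by $\iota$ preserves (a) and (b), and replaces
$\varepsilon$ by $-\varepsilon$ in (c). If $\beta\subset\Z$, condition (c) is
empty, so the twist has the same sign. If $\beta\subset\frac12+\Z$, admissibility
does not depend on $\varepsilon$, so the twist has the opposite sign.

Put $\rho'=\rho$ in the first case and $\rho'=\chi\rho$ in the second. By
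Propositions \ref{known}(2), \ref{isperiod} and \ref{rigid}, we have
$M_{\rho'}^\iota\simeq M_\rho$.

The representation $\pi'=(\pi^\dagger)^*$ has support
$\{\nu^i\rho'\mid i\in\beta\}$, and its words are the negatives of those of
$\pi$. Hence $V(\pi')^\iota\simeq V(\pi)$. By (\ref{tensor}),
\[
T(\pi')\simeq V(\pi')^\iota\otimes_\cR M_{\rho'}^\iota
\simeq V(\pi)\otimes_\cR M_\rho\simeq T(\pi).
\]
By Proposition \ref{known}(1), $\pi'$ is distinguished if and only if
$\pi^\dagger$ is. This proves Theorem \ref{duality}. \qed

\begin{remark}
The module $T(\Sigma_n)$ is a $p$-adic relative of the Hecke module on
involutions of Lusztig and Vogan \cite{lv}. The cocycle $c$ plays the part of the
functional equations of open intertwining periods, and Step 3 is close in spirit
to the completeness results of Lu and Matringe \cite{lm}. The proof above does
not require a formula for $c$.
\end{remark}

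\section{Proof of Theorem \ref{derivative}}

We use Zelevinsky's classification \cite{zel}. For a segment $\Delta=[a,b]_\rho$,
let $Z(\Delta)$ be the irreducible submodule of
$\nu^a\rho\times\dots\times\nu^b\rho$. The \emph{exponent} of an irreducible
$\sigma$ is the real number $e$ such that $\nu^{-e}\sigma$ has unitary central
character. We write $e(\Delta)$ for the exponent of $Z(\Delta)$, and recall the
following facts.
\begin{itemize}
\item A Jacquet module of $Z(\Delta)$ cuts $\Delta$ into consecutive pieces, in
increasing order. So its first factor has exponent at most $e(\Delta)$.
\item The only non-zero proper derivative of $Z([a,b]_\rho)$ is
$Z([a,b-1]_\rho)$.
\item The representation $Z(\fm)$ occurs exactly once in any product of the
$Z(\Delta)$, $\Delta\in\fm$. It is the unique irreducible quotient if the
exponents are weakly increasing, and the unique irreducible submodule if they are
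weakly decreasing.
\item The highest derivatives of $Z(\fm)$ and of these products have the same
order, and $Z(\fm)^\flat=Z(\fm^\flat)$.
\end{itemize}

Let $\pi=Z(\fm)$ be distinguished, so that $\fm=\fm^*$. Let
$\Delta_1,\dots,\Delta_s$ be the segments of $\fm$ of negative exponent, with
$e(\Delta_1)\le\dots\le e(\Delta_s)$. Then $\pi$ is a quotient of
\[
\zeta=\zeta_-\times\tau\times\zeta_+ ,
\]
where the three factors are the products of the $Z(\Delta)$ of negative, zero and
positive exponent, in weakly increasing order. Segments of equal exponent are
unlinked, so $\zeta$ is well defined and $\tau$ is irreducible.

\begin{proposition}\label{unique}
The map to $T(\zeta)$ from the contribution of the open orbit is surjective.
Moreover $\dim T(\zeta)\le\dim T(\tau)\le1$.
\end{proposition}

\begin{proof}
Consider an orbit $(n_{ab})$ for which (\ref{geom}) is non-zero. In a constituent
of a Jacquet module of $\zeta_-$, the first factor has negative exponent. For
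$\tau$, it has non-positive exponent. The centre of $L_O$ must act trivially on
some constituent, which forces first $n_{11}=0$ and then $n_{12}=0$. So the orbit
is open.

The dual of its contribution is $\Hom(\zeta_-,\zeta_+^*)\otimes T(\tau)^\vee$.
The first factor has dimension one: $Z(\Delta_1+\dots+\Delta_s)$ is the unique
irreducible quotient of $\zeta_-$, is a submodule of $\zeta_+^*$, and occurs there
only once.
\end{proof}

In particular $\tau$ has a non-zero invariant form $\ell_\tau$. By Proposition
\ref{known}(4), $B_j=Z(\Delta_j)\times Z(\Delta_j^*)$ has a non-zero invariant
form $J_j$. Put
\[
\Xi=\tau\times B_s\times\dots\times B_1,\qquad
\lambda=\ell_\tau\boxtimes J_s\boxtimes\dots\boxtimes J_1 .
\]

\begin{proposition}\label{pull}
For any non-zero invariant forms $\ell_\tau$ and $J_j$, and any non-zero
intertwining operator $R:\zeta\to\Xi$, we have $\lambda\circ R\neq0$.
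\end{proposition}

\begin{proof}
The unique irreducible quotient of $\zeta$ occurs once in $\Xi$, so $R$ is unique
up to a scalar. It suffices to construct one $R$ with $\lambda\circ R\ne0$.

Say that a form on a product $X$ has \emph{leading orbit} $w$ if it is non-zero
on $X(U_w)$ and zero on $X(U_w\setminus O_w)$. By Proposition \ref{unique},
applied to $B_j$, the form $J_j$ is non-zero on the open orbit. Regard $\Xi$ as a
product of $\tau$ and $2s$ segments. Then $\lambda$ has leading orbit $w$, where
$w$ fixes the position of $\tau$ and matches each $\Delta_j$ with $\Delta_j^*$.

For $j=s,s-1,\dots,1$ in turn, move $Z(\Delta_j)$ to the left, one place at a
time, past all factors of strictly larger exponent. The final product is $\zeta$.

Consider one move, in which $X_{k+1}=Z(\Delta_j)$ passes $X_k$. In the Jacquet
module of $X_{k+1}\times X_k$ of type $(n_k,n_{k+1})$, every constituent not
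coming from the open cell has a first factor of exponent smaller than that of
$X_k$. The contribution of the open cell is thus a direct summand. So there is an
operator $X_{k+1}\times X_k\to X_k\times X_{k+1}$ whose symbol is the identity.

The partner of $X_k$ lies to the left of $\Delta_j^*$, so the current involution
satisfies $w(k)<w(k+1)$. It does not fix $k+1$. By Proposition \ref{step}(2), the
pull-back of a form with leading orbit $w$ has leading orbit $w^+$. After all the
moves we obtain a non-zero form on $\zeta$.
\end{proof}

\begin{claim}
The forms $\ell_\tau^\flat$ and $J_j^\flat$ are non-zero.
\end{claim}

\begin{proof}[Proof of Claim]
The representation $\tau^\flat$ has exponent $0$. A constituent of a lower
shifted derivative of $\tau$ retains, in addition, the ends of some segments of
exponent $0$, shifted by $\nu^{1/2}$. It has positive exponent, so it is not
distinguished. Thus (\ref{layers}) applies.

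This argument fails for $B_j$ when $\Delta_j$ and $\Delta_j^*$ are juxtaposed, so
we use the support of $J_j$ as well. The translates under $H$ of the open
mirabolic orbit cover the Grassmannian. Hence $J_j$ is non-zero on the mirabolic
submodule $Z(\Delta_j)|_P\times Z(\Delta_j^*)$. This submodule has two non-zero
shifted derivatives, namely
\[
Z(\Delta_j^\flat)\times\nu^{1/2}Z(\Delta_j^*)\qquad\text{and}\qquad B_j^\flat .
\]
The second has exponent $0$. The first retains the end of $\Delta_j^*$, so it has
positive exponent. Again (\ref{layers}) applies.
\end{proof}

Now take $R$ as in Proposition \ref{pull}. Its image has $\pi$ as a quotient, so
the induced map $R^\flat:\zeta^\flat\to\Xi^\flat$ is non-zero. The operation
$\flat$ preserves the exponents of the surviving segments. Hence $\zeta^\flat$
and $\Xi^\flat$ are the products attached in the same way to $\fm^\flat$.

By Proposition \ref{leibniz}, $\lambda^\flat$ is a non-zero multiple of
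$\ell_\tau^\flat\boxtimes J_s^\flat\boxtimes\dots\boxtimes J_1^\flat$. The proof
of Proposition \ref{pull} uses only that $\fm=\fm^*$ and that the given forms are
non-zero. By the claim it applies to $\fm^\flat$, and gives
\[
(\lambda\circ R)^\flat=\lambda^\flat\circ R^\flat\ne0 .
\]

Finally, let $\ell$ be a non-zero invariant form on $\pi$. By Proposition
\ref{unique}, its pull-back to $\zeta$ is a non-zero multiple of
$\lambda\circ R$. By functoriality $\ell^\flat\ne0$. This proves Theorem
\ref{derivative}. \qed

\section{Applications}

\subsection{Distinction for $SL(n)$}
As in \cite{ap,am}, the point is to compare the invariant form with a Whittaker
functional.

\begin{proof}[Proof of Theorem \ref{sl}]
Let $\theta_0$ be the character of type $\pi$ defined by our additive character
of $E/F$. The characters of type $\pi$ trivial on $N(F)$ are the conjugates of
$\theta_0$ under the diagonal torus of $H_n$. The space
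$\Hom_{N(E)}(\pi,\theta_0)$ is dual to the last of the iterated highest
derivatives of $\pi$. So it is spanned by one form $\Lambda$ \cite[8.3]{zel}.

For $\mu\in Z_\pi$, let $I_\mu$ be the operator with
\[
I_\mu\pi(g)=\mu(\det g)\pi(g)I_\mu,\qquad\Lambda\circ I_\mu=\Lambda .
\]
These operators define an action of the finite group $Z_\pi$, and they span the
commutant of $SL_n(E)$ \cite{gk}. Their joint eigenspaces are therefore the
irreducible constituents of the restriction of $\pi$.

The form $\Lambda$ is non-zero only on the fixed space $\sigma_0$, and
$\pi(g)\sigma_0$ is the eigenspace of $\mu\mapsto\mu(\det g)$. So the
constituents satisfying the condition in the theorem are the $H_n$-translates of
$\sigma_0$. They are the $|Z_\pi|/|Y_\pi|$ eigenspaces on which $Y_\pi$ acts
trivially.

The centre of $H_n$ acts by scalars, and $F^\times/F^{\times n}$ is finite. Hence
\[
\Hom_{SL_n(F)}(\pi,\C)=\bigoplus_{\alpha\in X_\pi}\Hom_{H_n}(\pi,\alpha\circ\det),
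\]
and this space has dimension $|X_\pi|$. We show that each of its elements $\ell$
satisfies $\ell\circ I_\mu=\ell$ for $\mu\in Y_\pi$.

After twisting $\pi$, we may assume that $\ell\ne0$ is $H_n$-invariant. Then so
is $\ell\circ I_\mu$, and $\ell\circ I_\mu=c\,\ell$ for a scalar $c$. The operator
$I_\mu$ commutes with $N(E)$ and $H_n$, so (\ref{partial}) gives
$\ell^\flat\circ I_\mu^\flat=c\,\ell^\flat$. Here $I_\mu^\flat$ is the operator
induced on $\pi^\flat$, and it is normalised in the same way. By Theorem
\ref{derivative}, $\ell^\flat\ne0$. Repeating this until we reach $G_0$, we find
that $c=1$.

Thus all $SL_n(F)$-invariant forms vanish on the constituents on which $Y_\pi$
acts non-trivially. The remaining constituents are permuted transitively by
$H_n$, so they have equal multiplicities. These add up to $|X_\pi|$.
\end{proof}

\subsection{Langlands data and the Steinberg representation}

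\begin{proof}[Proof of Corollary \ref{shrink}]
By Proposition \ref{lines} we may assume that $\fm$ lies on one line $L=L^*$. We
have $L(\fm)^t=Z(\fm)$ and $Z(\fm)^\flat=Z(\fm^\flat)$. Apply Theorem
\ref{duality}, then Theorem \ref{derivative}, then Theorem \ref{duality} again.
Exactly one of the lines $L$ and $\nu^{1/2}L$ is half-integral, so the twist by
$\chi$ occurs exactly once. Hence $\chi L(\fm^\flat)$ is distinguished.
\end{proof}

The trivial representation of $G_n$ lies on a half-integral line precisely when
$n$ is even. In this case Theorem \ref{duality} says that the Steinberg
representation is $\omega^{n-1}$-distinguished, as was found in \cite{ar} by
means of Asai $L$-functions and reducibility for $U(n,n)$.

\begin{remark}
Prasad's conjecture on the Steinberg representation of a general Galois pair has
been proved by Beuzart-Plessis \cite{bp}. We do not know how far Theorem
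\ref{duality} extends to other groups.
\end{remark}

\subsection{Base change}
Call an irreducible representation of $G_n$ a \emph{lift} if it lies in the image
of the base change map named in the conjecture. Every distinguished irreducible
representation is a lift, by \cite[Proposition 3.4]{gurevich} and the description
of this image in \cite[Theorem 8.1]{ggp}. Theorems \ref{duality} and
\ref{derivative} strengthen this necessary condition.

\begin{corollary}
If $\pi$ is irreducible and distinguished, then every representation obtained
from $\pi$ by a finite sequence of the operations $\dagger$ and $\flat$ is a
lift.
\end{corollary}

This explains the counterexample to the conjecture given in the introduction of
\cite{gmm}. Let $\rho$ be a distinguished supercuspidal representation, and let
\[
\pi=L([-1,0]_\rho+[0,1]_\rho)=Z([-1,0]_\rho+[0,1]_\rho).
\]
Then $\pi$ is a lift. But $\pi^\flat$ is the square integrable representation
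$L([-\frac12,\frac12]_\rho)$, which is not a lift. So $\pi$ is not distinguished.

\end{document}
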